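# A short proof of the Arakelov inequality for families of pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shentu's Arakelov inequality for simple normal crossing pairs over a base of any dimension, with better constants. One estimate, which compares a Hodge norm with the sup-norm of an explicit form, replaces semistable reduction, mixed Hodge structures, canonical extensions and Simpson's correspondence. The printed statement of the inequality needs three corrections, and we show by examples that each is necessary.

## 1. Introduction

### The theorem

We work over $\mathbb C$. Let $(X,\Delta)$ be a projective simple normal crossing (snc) pair, possibly reducible, with the coefficients of $\Delta$ in $[0,1]$. Let $f\colon X\to S$ be a morphism to a smooth projective variety of dimension $d\ge1$, and put $n=\dim X-d$. Suppose that $f$ is an snc family outside a proper closed subset $D_f\subset S$, and let $D$ be the divisorial part of $D_f$. As is implicit in [Sh1], every component of $X$ dominates $S$. Put
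$$F_k=f_*\mathcal O_X(kK_{X/S}+\lfloor k\Delta\rfloor).$$

Let $X^\nu$ be the normalization of $X$, and let $K_{X^\nu}+\Delta^\nu$ be the pullback of $K_X+\Delta$. For a component $P$ of $D$, let $c_P$ be the largest $c$ such that $(X^\nu,\Delta^\nu+cf^*P)$ is log canonical over the generic point of $P$. Set
$$R=\sum_P(1-c_P)P .$$
If $f$ is semistable in codimension one [Sh1, Definition 2.2], then $c_P=\min_j(1-\delta_j)/m_j$. Here $m_j$ and $\delta_j$ are the coefficients in $f^*P$ and $\Delta$ of the divisors with image $P$. In that case $R$ is exactly the ramification divisor $R_f$ of [Sh1, Definition 2.3].

The hypothesis on the base is the following.

**(P)** There are a birational morphism $S'\to S$ from a smooth projective variety and a reduced snc divisor $D'$ on $S'$, with pushforward $D$, such that $K_{S'}+D'$ is pseudo-effective.

This implies that $K_S+D$ is pseudo-effective. The converse holds when $(S,D)$ is log canonical, in particular when $D$ is snc or $d=1$.

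**Theorem.** *Assume* (P). *Let $k,r\ge1$, and let $W\subset F_k^{\otimes r}$ be a coherent subsheaf of rank $l$. For every movable curve class $\alpha$,*
$$c_1(W)\cdot\alpha\le \frac{klrn}{2}\,d^{\,lrn-1}\,(K_S+D)\cdot\alpha+klr\,R\cdot\alpha. \tag{1}$$
*In particular, if $d=1$, then*
$$\deg W\le \frac{klrn}{2}\deg(K_S+D)+klr\deg R. \tag{2}$$
*If $D$ is snc and $K_S+D$ is ample, then*
$$c_1(W)\cdot(K_S+D)^{d-1}\le\frac{klrn}{d}(K_S+D)^d+klr\,R\cdot(K_S+D)^{d-1}. \tag{3}$$

### Comparison with the printed statement

Assuming that $K_S+D$ is pseudo-effective, [Sh1, Theorem 1.1] asserts that for all $m\geq1$
$$c_1(W)\cdot\alpha\le \frac{klrn}{2}d^{\,mklrn-1}(K_S+D)\cdot\alpha+\frac2m D\cdot\alpha+r\lceil kR_f\rceil\cdot\alpha .$$
It also asserts (2) and (3) with $r\lceil kR_f\rceil$ in place of $klrR$.

Read literally, that statement is false, as §4 shows. It needs the following corrections, each of which the proof in [Sh1] also requires.

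1. The last term must be $lr\lceil kR_f\rceil$. The factor $l$ is lost when $W$ is twisted by a line bundle in the proof of [Sh1, Corollary 2.10].
2. $R_f$ must be computed after blowing up $X$ to make $f$ semistable in codimension one, as in Step 1 of the proof of [Sh1, Theorem 2.9].
3. Pseudo-effectivity must hold after blowing up $S$ to make $D$ snc, as in the same step. This is (P), and it is no restriction in (2) or (3).

Our theorem implies all three corrected inequalities, because $d^{\,lrn-1}\le d^{\,mklrn-1}$, $D\cdot\alpha\ge0$ and $kR_f\le\lceil kR_f\rceil$.

### Earlier work and what is new

For semistable families with $\Delta=0$, inequality (2) is due to Viehweg–Zuo [VZ2] and Möller–Viehweg–Zuo [MVZ], following [VZ1]. Hu–Lü–Zuo [HLZ] recently studied its equality case. Lu–Tan–Zuo [LTZ, Proposition 2.1] proved (3) for semistable families of minimal manifolds of maximal variation. Kovács–Taji [KT] proved Arakelov inequalities for canonically polarized families when $K_S+D$ is pseudo-effective.

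The only earlier proof I know in the present generality is that of [Sh1]. It uses semistable reduction, the theory of locally stable families, and [Sh2, Theorem 2.13]. That theorem rests in turn on canonical extensions of admissible variations of mixed Hodge structure and on Simpson's parabolic semistability. Even in the special cases, [LTZ] and [HLZ] apply semistable reduction to a cyclic cover and extend its Hodge bundles across the degenerate fibres.

We keep the outline of Viehweg and Zuo: pass to a fibre power, take a root of a pluricanonical form, and apply the Higgs field repeatedly. The simplification is that **the cover is used only where it is smooth over the base**. Estimate (5) below controls everything else. Restriction to a boundary stratum replaces mixed Hodge theory, and pullback of logarithmic forms replaces semistable reduction.

Analytic estimates for iterated Kodaira–Spencer classes appear, in a different setting, in Berndtsson–Păun–Wang [BPW]. The conic Kähler potential we use is standard.

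Inequality (1) has a smaller exponent than the printed one and no term $\frac2mD$. In §5, which is not needed for the theorem, we remove the power of $d$ altogether.

### Conventions and results used

An open subset of $S$ is *big* if its complement has codimension at least two. We write $S_1$ for a big open set on which $D_f=D$ and $D$ is smooth. We shrink it freely, keeping it big, which does not affect divisor classes. Put $\Omega=\Omega^1_{S_1}(\log D)$ and $T=\Omega^\vee$.

We use the Hodge theory of compact Kähler manifolds, Griffiths' curvature formula (4), and the following standard facts.

* Log resolutions exist and can be chosen to be isomorphisms over the snc locus [Ko, §10.4].
* A plurisubharmonic (psh) function extends across a proper analytic subset if it is locally bounded above, or if the subset has codimension at least two [GR].
* A line bundle on $S$ with a singular metric of semipositive curvature is pseudo-effective [De].

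At the very end we use two theorems about the base alone. Both are trivial when $d=1$, and the earlier proofs use the same properties of $\Omega$.

**(B1)** If $(S',D')$ is as in (P), every torsion-free quotient of $\Omega^1_{S'}(\log D')^{\otimes p}$ has pseudo-effective determinant [CP, Theorem 1.3]. The same then holds for quotients of $\Omega^{\otimes p}$: extend the quotient to $S'$ and push its determinant forward.

**(B2)** If $D$ is snc and $K_S+D$ is ample, then $T_S(-\log D)$ is semistable with respect to $K_S+D$ [Gu, Theorem A]. Hence so are its tensor powers [HL, Theorem 3.1.4].

## 2. One pluricanonical form

### Hodge bundles of a smooth family

Let $q\colon Z\to U$ be a smooth projective morphism of relative dimension $n$ over a smooth variety, and put $E^p=R^pq_*\Omega^{n-p}_{Z/U}$. Cup product with the Kodaira–Spencer class of a tangent vector $\xi$ gives commuting maps $\theta_\xi\colon E^p\to E^{p+1}$. They are algebraic and preserve the primitive parts.

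In the Hodge metric on primitive cohomology the $E^p$ are orthogonal, and $\|u\|^2=|\int_{Z_b}u\wedge\bar u|$ for a primitive class $u\in E^p_b$. The curvature satisfies [Gr, Theorem 5.2]
$$\langle\Theta(\xi,\bar\xi)u,u\rangle=\|\theta_\xi u\|^2-\|\theta_\xi^*u\|^2. \tag{4}$$
We need two standard observations.

**(H1)** *If $A$ is a $\theta$-invariant holomorphic subbundle of the primitive part of $\bigoplus E^p$, then $\log\|a\|$ is psh for every local holomorphic frame $a$ of $\det A$.*

Indeed, for an orthonormal basis $(e_i)$ of a fibre of $A$, invariance gives
$$\sum_i\|\theta_\xi e_i\|^2=\sum_{i,j}|\langle e_i,\theta_\xi^*e_j\rangle|^2\le\sum_j\|\theta^*_\xi e_j\|^2 .$$
Curvature decreases in subbundles, so by (4) the curvature of $\det A$ is seminegative.

**(H2)** *Let $\psi$ be a smooth $(n-p,p)$-form on $Z$ that is $\bar\partial$-closed on the fibres, and let $v$ be a $(1,0)$-lift of $\xi$. Then $\iota_v\bar\partial\psi$ is $\bar\partial$-closed on the fibres and represents $\pm\theta_\xi[\psi]$. Its restriction to a fibre is pointwise independent of $v$.*

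The first assertion is the Dolbeault description of $\theta$ as the connecting homomorphism of
$$0\to q^*\Omega^1_U\otimes\Omega^{n-p-1}_{Z/U}\to\Omega^{n-p}_Z/(q^*\Omega_U^2\wedge\Omega_Z^{n-p-2})\to\Omega^{n-p}_{Z/U}\to0 .$$
The second holds because two lifts differ by a vertical vector and $\bar\partial\psi$ restricts to zero on the fibres.

### Log families

A *log family* of relative dimension $n$ is a projective morphism $g\colon Y\to S_1$, with $Y$ smooth but possibly disconnected, together with a reduced divisor $H$ on $Y$. Writing $V=(g^*D)_{\rm red}$, we require that

* $H+V$ is a reduced snc divisor, and
* $g^*\Omega$ is a subbundle of $\Omega^1_Y(\log(H+V))$ of corank $n$.

The determinant of the quotient bundle is
$$M=M_Y=\mathcal O_Y\big(K_Y+H+V-g^*(K_S+D)\big).$$

Suppose that the first condition holds and that $(Y,H)$ is a smooth family of snc pairs over $S_1\setminus D$. Then the second condition holds after shrinking $S_1$. Indeed, by generic smoothness we may assume that every stratum of $H+V$ contained in $V$ is smooth over $D$. Take coordinates $t_1,\dots,t_d$ with $D=\{t_1=0\}$. At a point of $V$, the form $dt_1/t_1$ has a nonzero residue, while $dt_2,\dots,dt_d$ have no residues and are independent on the stratum through that point.

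**Proposition.** *Let $(Y,H)$ be a connected log family of relative dimension at most $n$, and let $L$ be a $\mathbb Q$-divisor on $S$. Suppose that for some $k\geq 1$ there is a nonzero rational section $s$ of $M^k$ with $\operatorname{div}(s)\ge kg^*L$. Then, after shrinking $S_1$, there are an integer $h$ with $0\le h\le n$ and nonzero quotient bundles $A_p$ of $T^{\otimes p}$, for $0\le p\le h$, such that*
$$-c_1(A)-\rho L\ \text{ is pseudo-effective, where }\ A=\bigoplus_{p=0}^hA_p,\quad \rho=\operatorname{rk}A .$$

**Proof.** *Step 1: we may assume that $s$ vanishes along $H$.*

Replace $s$ by a power so that $kL$ is integral. If $H_1$ is a component of $H$, then $(H_1,(H-H_1)|_{H_1})$ is a log family of smaller relative dimension, and $M_{H_1}=M|_{H_1}$ by adjunction. If $s$ does not vanish along $H_1$, we replace $(Y,s)$ by $(H_1,s|_{H_1})$. After finitely many such steps,
$$\operatorname{div}(s)\ge kg^*L+H.$$
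We may take $n$ to be the relative dimension of this family.

*Step 2: take a root.*

Cover $Y$ by finitely many Zariski open sets on which $M$ is trivial and the components of $H$ have equations $z_i$. Adjoin to $\mathbb C(Y)$ the $k$-th roots of all the $z_i$ and of a local expression of $s$. Let $\pi\colon Z\to Y$ be a projective resolution of the normalization of $Y$ in this field. On $Z$ we have $\pi^*s=\tau^k$ for a rational section $\tau$ of $\pi^*M$, and locally $z_i=w_i^k$.

Choose a dense Zariski open set $U\subset S_1\setminus(D\cup\operatorname{Supp}L)$ over which $Z$ is smooth. Shrink $U$ so that, for $b\in U$, the set
$$Z^*=\{z\in Z:\ \pi\text{ is étale at }z,\ \pi(z)\notin H\}$$
meets $Z_b$ in a dense subset. Write $Z_U$ for the preimage of $U$.

Call $\eta$ a *log form* if it is a smooth $(0,*)$-form on an open subset of $Y$ with values in $\Omega^*_Y(\log(H+V))\otimes M^{-1}$. Then
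$$\tilde\eta:=\tau\cdot\pi^*\eta$$
is an ordinary smooth form over $U$. This is because $\tau$ is divisible by $\prod w_i$ there, by Step 1, and $w_i\,dz_i/z_i=k\,dw_i$. The map $\eta\mapsto\tilde\eta$ commutes with $\bar\partial$.

For the same reason $\tau$ is a regular relative $n$-form on $Z_U$. It is therefore a nonzero section of $E^0$, and is primitive. Consider the algebraic maps
$$T^{\otimes p}|_U\to E^p,\qquad \xi_1\otimes\dots\otimes\xi_p\mapsto\theta_{\xi_p}\cdots\theta_{\xi_1}\tau .$$
Let $A_p$ be the torsion-free quotient of $T^{\otimes p}$ on $S_1$ with the same kernel at the generic point. Then $A_p\ne0$ exactly for $0\le p\le h$, for some $h\le n$. Shrink $S_1$ and $U$ so that $A$ is locally free on $S_1$ and $A|_U$ is a subbundle of $\bigoplus E^p$. This subbundle is primitive and $\theta$-invariant.

*Step 3: the estimate.*

Let $B$ be a small polydisc around an arbitrary point of $S_1$. Let $t$ and $\lambda$ be equations of $D$ and $kL$ near $\bar B$, with $t=1$ away from $D$ and $\lambda$ meromorphic. Let $\xi_1,\dots,\xi_p$, with $0\le p\le h$, be holomorphic sections of $T$ near $\bar B$. We claim that for every $\varepsilon>0$,
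$$\|\theta_{\xi_p}\cdots\theta_{\xi_1}\tau\|\le C\,|\lambda|^{1/k}\,|t|^{-\varepsilon}\quad\text{on }B\cap U. \tag{5}$$
Here and below, constants may depend on $\varepsilon$ but not on the point of $B\cap U$.

We first write down a representative of the class. Using smooth splittings, lift each $\xi_j$ to a smooth section $v_j$ of $T_Y(-\log(H+V))$. Likewise lift the section $1$ of $M\otimes M^{-1}$ to a log form $\eta_0$ of type $(n,0)$. Put
$$\eta_j=\iota_{v_j}\bar\partial\eta_{j-1}.$$
These are log forms on a neighbourhood of the **compact** set $g^{-1}(\bar B)$.

By induction, $\tilde\eta_j|_{Z_b}$ is $\bar\partial$-closed and represents $\pm\theta_{\xi_j}\cdots\theta_{\xi_1}\tau$. Indeed, apply (H2) to $\psi=\tilde\eta_{j-1}$. On $Z^*$ we may compute with the lift $\pi^*v_j$, and the result is $\tilde\eta_j$. Equality on all of $Z_b$ follows by continuity.

Next we choose a metric. Let $\sigma_i$ be the defining sections of the components of $H+V$. Fix smooth Hermitian metrics on their line bundles and on $M$, and a Kähler form $\gamma$ on $Y$. Put $u_i=\log|\sigma_i|^2$. Let $\varepsilon_i=1/k$ for the components of $H$, and $\varepsilon_i=\varepsilon$ for those of $V$.

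The forms $\partial\bar\partial u_i$ extend smoothly across $H+V$. So for large $C_0$ we have, on $g^{-1}(\bar B)\setminus(H+V)$,
$$\beta:=C_0\gamma+\sum_i\sqrt{-1}\,\partial\bar\partial|\sigma_i|^{2\varepsilon_i}\ \ge\ \gamma+\sum_i\varepsilon_i^2|\sigma_i|^{2\varepsilon_i}\sqrt{-1}\,\partial u_i\wedge\bar\partial u_i .$$
Thus smooth forms have bounded $\beta$-norm, and $|\partial u_i|_\beta\le C|\sigma_i|^{-\varepsilon_i}$. Logarithmic forms are generated by smooth forms and the $\partial u_i$, so
$$|\eta_p|_\beta\le C\prod_H|\sigma_i|^{-1/k}\prod_V|\sigma_i|^{-\varepsilon}.$$
Step 1 gives $|\tau|\le C|\lambda|^{1/k}\prod_H|\sigma_i|^{1/k}$, and $g^*D\ge V$ gives $|t|\le C\prod_V|\sigma_i|$. Therefore, over $B\cap U$,
$$|\tilde\eta_p|_{\pi^*\beta}\le C|\lambda|^{1/k}|t|^{-\varepsilon}\quad\text{on }Z^*. \tag{6}$$

For a component of $H$, the function $\pi^*|\sigma_i|^{2/k}$ is locally $|w_i|^2$ times a smooth function. Hence $\pi^*\beta$ is smooth and semipositive over $B\cap U$. Fix a Kähler form $\gamma_Z$ on $Z$, and give each fibre $Z_b$ the Kähler form $\pi^*\beta+\gamma_Z$.

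Neither restricting to a fibre nor enlarging the metric increases the pointwise norm of a form. So the bound (6) holds for $\tilde\eta_p|_{Z_b}$ in this metric. The volume of $Z_b$ is $\int_{Z_b}(C_0\pi^*\gamma+\gamma_Z)^n/n!$, which is independent of $b\in U$.

Let $\psi$ be the harmonic representative of the Dolbeault class of $\tilde\eta_p|_{Z_b}$. It has the least $L^2$-norm in that class, and its de Rham class does not depend on the Kähler metric. Hence
$$\|\theta_{\xi_p}\cdots\theta_{\xi_1}\tau\|^2=\Big|\int_{Z_b}\psi\wedge\bar\psi\Big|\le\|\psi\|_{L^2}^2\le\|\tilde\eta_p|_{Z_b}\|_{L^2}^2\le C|\lambda|^{2/k}|t|^{-2\varepsilon}.$$
This proves (5).

*Step 4: extend.*

Take a frame $a_1,\dots,a_\rho$ of $A$ on $B$ consisting of images of tensors $\xi_1\otimes\dots\otimes\xi_p$. By (H1), the function
$$\varphi=\log\|a_1\wedge\dots\wedge a_\rho\|-\frac{\rho}{k}\log|\lambda|$$
is psh on $B\cap U$. By (5) and Hadamard's inequality, $\varphi+\rho\varepsilon\log|t|$ is bounded above, so it extends to a psh function on $B$. These functions converge to $\varphi$ in $L^1_{\rm loc}$ as $\varepsilon\to0$. So $\varphi$ also extends to a psh function on $B$.

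Declare $e^\varphi$ to be the length of the frame $(a_1\wedge\dots\wedge a_\rho)\otimes\lambda^{-\rho/k}$ of the $\mathbb Q$-line bundle $\det A\otimes\mathcal O(\rho L)$. This is compatible with changes of frame, so it defines a singular metric of seminegative curvature on $S_1$. The metric extends to $S$ because $S_1$ is big. The dual bundle is therefore pseudo-effective. ∎

## 3. Proof of the theorem

The sheaf $F_k$ is torsion-free, so we may assume that $F_k$ and $W$ are locally free on $S_1$. The case $l=0$ is then trivial. Let $l\ge1$, and put $N=lr$ and $S^\circ=S_1\setminus D$.

**From $W$ to one form.** Over $S_1$, take a log resolution $\mu\colon X'\to X^\nu$ of $\Delta^\nu+f^*D$ that is an isomorphism over $S^\circ$. Let $f'\colon X'\to S_1$ be the induced map, and let $H'$ be the closure of the part of $\operatorname{Supp}\Delta^\nu$ over $S^\circ$. After shrinking $S_1$, the pair $(X',H')$ is a log family, with vertical divisor $V'$, and the definition of $R$ gives
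$$\mu^*(K_{X^\nu}+\Delta^\nu)+f'^*(D-R)\le K_{X'}+H'+V'.$$
So local sections of $F_k$ pull back injectively to rational sections of $M_{X'}^k$ with poles bounded by $kf'^*R$.

Now take the $N$-fold fibre power of $(X',H')$ over $S^\circ$, with boundary the sum of the pullbacks of $H'$. Take its closure in the fibre power over $S_1$, and then a log resolution that changes nothing over $S^\circ$. After shrinking $S_1$, this is a log family $g\colon(Y,H)\to S_1$ of relative dimension $Nn$, with projections $p_i\colon Y\to X'$.

Since $p_i^{-1}(H'+V')\subset H+V$, logarithmic forms pull back to logarithmic forms. Their wedge product gives a map
$$\textstyle\bigotimes_ip_i^*M_{X'}\to M_Y,$$
which is an isomorphism over $S^\circ$. Hence local sections of $F_k^{\otimes N}$ give rational sections of $M_Y^k$ with poles bounded by $kNg^*R$. This assignment is injective, by the Künneth formula on the generic fibre.

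Antisymmetrization embeds $\det W$ in $W^{\otimes l}\subset F_k^{\otimes N}$. Take a nonzero rational section of $\det W$, with divisor $G$. Its image $s$ is nonzero on some component of $Y$, and on that component
$$\operatorname{div}(s)\ge kg^*L,\qquad L=\tfrac1kG-NR .$$
The Proposition gives $h\le Nn$ and nonzero quotient bundles $A_p$ of $T^{\otimes p}$, of total rank $\rho\ge h+1$, such that for every movable $\alpha$
$$\rho\,L\cdot\alpha\le-\sum_{p=0}^hc_1(A_p)\cdot\alpha. \tag{7}$$

**Proof of (1) and (2).** Apply (B1) to $\Omega^{\otimes p}/A_p^\vee$. This gives
$$-c_1(A_p)\cdot\alpha\le c_1(\Omega^{\otimes p})\cdot\alpha=p\,d^{\,p-1}(K_S+D)\cdot\alpha .$$
Since $(K_S+D)\cdot\alpha\ge0$, inequality (7) yields
$$L\cdot\alpha\le\frac1{h+1}\sum_{p=0}^hp\,d^{\,p-1}(K_S+D)\cdot\alpha\le\frac{Nn}2\,d^{\,Nn-1}(K_S+D)\cdot\alpha.$$
Multiplying by $k$ gives (1), and (2) is the case $d=1$.

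**Proof of (3).** Take $\alpha=(K_S+D)^{d-1}$. By (B2),
$$-c_1(A_p)\cdot\alpha\le p\operatorname{rk}(A_p)\,(K_S+D)^d/d.$$
Since $p\le Nn$, inequality (7) gives $L\cdot\alpha\le \frac{Nn}{d}(K_S+D)^d$. Multiplying by $k$ gives (3). ∎

## 4. The three corrections are necessary

**Example 1: the factor $l$.** Let $S=\mathbb P^1$ and $D=\{0\}+\{\infty\}$. Let $X=C\times S$, where $C$ is a curve of genus $g\ge2$, and let $\Delta=f^*D$. Then $K_S+D\sim0$ and $R_f=R=D$.

The sheaf $W=F_1=\mathcal O(2)^{\oplus g}$ has degree $2g$, while the printed bound is $2$. In (2) equality holds.

**Example 2: the model on which $R_f$ is computed.** Keep $S$ and $D$. Let $X=\mathbb P^1_x\times\mathbb P^1_t$, and let $\Delta$ be the smooth curve $x^2=t$. The fibres are reduced and $\Delta$ is horizontal, so [Sh1, Definition 2.3], applied without blowing up, gives $R_f=0$.

But $K_{X/S}+\Delta\sim f^*\mathcal O(1)$. So $W=F_1$ has rank one and degree $1$, while the printed bound is $0$. Here $\Delta$ is tangent to two fibres, $R=D/2$, and equality holds in (2).

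**Example 3: condition (P).** Let $\Sigma$ be the blow-up of $\mathbb P^2$ at four general points, and let $E$ be the sum of the exceptional curves. The pencil of conics $\Sigma\to\mathbb P^1$, with boundary $E$, is strictly semistable with three singular fibres. If $\Phi$ is a fibre, then $2(K_{\Sigma/\mathbb P^1}+E)\sim\Phi+E$. So the direct image of this line bundle contains $\mathcal O_{\mathbb P^1}(1)$.

Let $S=\mathbb P^2$, and let $\mathbb F_1\to S$ be the blow-up of a point. Put $X=\Sigma\times_{\mathbb P^1}\mathbb F_1$, and let $\Delta$ be the pullback of $E$. Both $X$ and $\Delta$ are smooth. For $f\colon X\to S$, the divisor $D$ consists of three concurrent lines. Thus $K_S+D\sim0$ and $R_f=R=0$.

The sheaf $F_2$ has a rank-one subsheaf $W$ with $\det W=\mathcal O_{\mathbb P^2}(1)$. For $\alpha$ the class of a line, the printed inequality reads $1\le6/m$. This fails for $m\ge7$.

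## 5. Complement: removing the power of $d$

**Claim.** *Under* (P), *inequality* (1) *holds without the factor $d^{\,lrn-1}$.*

**Proof.** Use the notation of the Proposition, and put $c=\lfloor n\rho/2\rfloor$. By (7), it suffices to show that $c(K_S+D)+c_1(A)$ is pseudo-effective.

The $\theta_\xi$ commute, so $A$ is a graded quotient algebra of $\operatorname{Sym}T$. Fix a set $I$ of $\rho$ exponents such that the monomials $\xi^a$, $a\in I$, form a basis of $A_x$ for some point $x$ and some basis $\xi_1,\dots,\xi_d$ of $T_x$. For any $x\in S_1$ and any basis $\omega_1,\dots,\omega_d$ of $\Omega_x$, with dual basis $\xi$, put
$$\Psi(\omega)=(\omega_1\wedge\dots\wedge\omega_d)^{\otimes c}\otimes\bigwedge_{a\in I}\xi^a .$$
This is a homogeneous rational function of the matrix $\omega$, with poles at most along $\det\omega=0$. We show that it has none.

A general singular matrix is the value at $u=0$ of a line $Q_1\operatorname{diag}(u,1,\dots,1)Q_2$, with $Q_1$ and $Q_2$ invertible. Along this line $\xi_i=\xi_i'+b_i\zeta/u$, for constant vectors $\xi_i',\zeta$ and scalars $b_i$. In a basis adapted to the filtration $(\zeta^jA_x)_j$, we see that $\bigwedge\xi^a$ has a pole of order at most
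$$\sum_j j\dim(\zeta^jA_x/\zeta^{j+1}A_x)\le n\rho/2 .$$
The inequality holds because these dimensions are nonincreasing, vanish for $j>n$, and sum to $\rho$. The first factor of $\Psi$ vanishes to order $c$ and cancels this pole.

Thus $\Psi$ is a nonzero homogeneous polynomial map on $\Omega^{\oplus d}$, say of degree $e\ge0$. Polarizing it gives a nonzero morphism
$$\Omega^{\otimes e}\to\mathcal O(c(K_S+D))\otimes\det A.$$
By (B1) applied to its image, the target is pseudo-effective. ∎
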